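\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gam}{\mathrm{Gam}}
\newcommand{\Bet}{\mathrm{Beta}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\vecx}{\mathbf{x}}
\newcommand{\vecX}{\mathbf{X}}
\newcommand{\vecY}{\mathbf{Y}}

\begin{document}
\title{A Noisy Deletion Channel with a Closed-Form Capacity: Exact Solution and Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find, in closed form, the capacity of a finite-input channel that deletes symbols independently at a constant rate and leaves the receiver uncertain of their alignment. The channel uses orthogonal signaling in gamma-distributed noise. Its capacity is a sum of four digamma terms, for every deletion probability, noise level, and alphabet size. The key step is an explicit stationary law for the forward recursion on the deletion trellis, viewed from the true path. We then show that the solution is universal at low signal-to-noise ratio. For the ordinary binary deletion/substitution channel with uniform input, the same function gives the information rate up to a factor that tends to one as the crossover probability tends to $1/2$. This holds uniformly over deletion probabilities bounded away from one.
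\end{abstract}

\section{Introduction}

A receiver that has lost synchronization must sum over exponentially many alignments of its observations with a codeword. The information rate of a deletion channel is the growth rate of this sum. Such channels have been studied since~\cite{Gallager,Dobrushin}, and good codes for them are now available. Tal, Pfister, Fazeli, and Vardy~\cite{TPFV} showed that polar codes achieve the information rate of every regular hidden-Markov input, and hence the capacity. Substitutions and insertions were added in~\cite{PfisterTal}. These results leave open what the rates actually are.

For the binary deletion channel, the capacity has been expanded at small deletion probability~\cite{KM} and computed to within $0.0095$ bits~\cite{Papa}. Exact capacities are known for certain sticky channels~\cite{Kovacevic}, which never delete. To our knowledge, no closed form was known for a channel with i.i.d.\ deletions whose alignment remains uncertain at a positive entropy rate.

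Even the rate of the uniform input is unknown. Jeong and Pernice~\cite{JP} identified it with the free energy of a \emph{planted} directed polymer in a rank-one environment. They noted that the unplanted polymer with independent gamma weights is solvable~\cite{CSS,OO}, and proposed the study of solvable variants. Sun~\cite{Sun} determined the order of the uniform-input rate at high deletion probability, with or without substitutions.

In this paper, we solve the planted gamma polymer and derive two consequences. Throughout, $\delta\in(0,1)$ is the deletion probability, $p=1-\delta$, and rates are in nats per input symbol. With $\psi$ the digamma function, define
\begin{align}
g(z)&=\psi(z+1)-\log z, \label{eq:g}\\
D_\delta(a)&=g\Big(\frac{a}{p}\Big)-\delta\, g\Big(\frac{a\delta}{p}\Big). \label{eq:D}
\end{align}

The first consequence concerns the \emph{gamma deletion channel}, defined in Section~\ref{sec:channels}. Informally, each $q$-ary symbol excites one of $q$ slots in its own frequency band. For each surviving symbol, the receiver measures all slots of all bands in gamma noise of shape $a$. A measurement is thus as noisy about the position of a symbol as it is about its value.

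\begin{theo}\label{theo:cap}
For all $\delta\in(0,1)$, $a>0$, and $q\geq2$, the gamma deletion channel has capacity
\[
C=D_\delta(a)-D_\delta(qa),
\]
and the strong converse holds. At every blocklength $n$, the uniform input maximizes the mutual information, and the maximum is within $\log(n+1)$ of $nC$.
\end{theo}

For example, $q=2$, $a=1$, and $\delta=1/2$ give $C=\frac12\log2-\frac13$. As $a\to0$, positions become visible and $C$ tends to the erasure-channel capacity $p\log q$.

The second consequence concerns a standard channel. Let $\calI(\delta,r)$ be the information rate of a uniform binary input when each symbol is deleted with probability $\delta$ and each survivor is flipped with probability $(1-r)/2$. This rate is achieved by the polar codes of~\cite{PfisterTal}.

\begin{theo}\label{theo:univ}
For every $\delta_0<1$,
\[
\lim_{r\to0}\ \sup_{0<\delta\leq\delta_0}\left|\frac{\calI(\delta,r)}{D_\delta(r^{-2})}-1\right|=0 .
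\]
\end{theo}

Since $g(z)=\frac1{2z}-\frac1{12z^2}+O(z^{-4})$ for large $z$, we obtain, as $r\to0$,
\begin{align}
\calI(\delta,r)&\sim\frac{(1-\delta)^3}{12\,\delta}\,r^4 &&\text{for fixed }\delta, \label{eq:fixed}\\
\calI(zr^2,r)&\sim\Big(\frac12-z\,g(z)\Big)r^2 &&\text{for fixed }z>0 . \label{eq:cross}
\end{align}
Previously, the coefficient of $r^4$ in \eqref{eq:fixed} was known to lie between $p^3/(2\cdot10^6)$ and $p^3/(4\delta)$~\cite{Sun}. Equation~\eqref{eq:cross} describes the entire transition from the synchronized rate $r^2/2$ to the quartic law.

We should be clear about what is not proved. We do not determine the capacity of the noiseless binary deletion channel, nor do we solve the problem, left open in~\cite{TPFV}, of optimizing its input efficiently. The noise in Theorem~\ref{theo:cap} is chosen to make the model solvable. Theorem~\ref{theo:univ} is asymptotic and concerns the uniform input.

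Several ideas come from earlier work. The beta--gamma calculation for unplanted polymers is due to~\cite{Sepp,CSS}. Our stationary law is an analogue of the product-form shock measures of particle systems~\cite{BS,BFKR}. Planted polymers were studied numerically and on trees in~\cite{KL}. Their free energy is formally a derivative of the moment exponents, which are known for related solvable models~\cite{GS,Janjigian}. Theorem~\ref{theo:univ} uses Lindeberg's replacement method, as in~\cite{KorMon}, together with a new estimate for the rank-one dependence. No polymer result is assumed in our proofs.

The paper is organized as follows. Section~\ref{sec:background} defines the channels and the trellis. Section~\ref{sec:stationary} constructs the stationary recursion. Section~\ref{sec:rates} computes information rates and proves Theorem~\ref{theo:cap}. Section~\ref{sec:univ} proves Theorem~\ref{theo:univ}.

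\section{Background}\label{sec:background}

\subsection{Notation}
Let $[n]=\{1,\ldots,n\}$, and let $h$ be the binary entropy function. The variables $K_1,\ldots,K_n$ are i.i.d., with $K_i=1$ if input $i$ survives and $\Pr(K_i=1)=p$. Put $S_i=K_1+\cdots+K_i$ and $M=S_n$. The surviving positions are $\sigma^*(1)<\cdots<\sigma^*(M)$. Given $M=m$, the map $\sigma^*$ is uniform on the set $\Sigma_{n,m}$ of increasing maps from $[m]$ to $[n]$.

We write $\Gam(u)$ for the gamma law with shape $u$ and unit scale, and use three standard facts.
\begin{itemize}
\item[(G1)] If $R\sim\Gam(u)$ and $G\sim\Gam(v)$ are independent, then $R+G\sim\Gam(u+v)$ and $R/(R+G)\sim\Bet(u,v)$ are independent. Hence the product of independent $\Gam(u+v)$ and $\Bet(u,v)$ variables is $\Gam(u)$.
\item[(G2)] The density of $\Gam(u+1)$ with respect to $\Gam(u)$ is $x/u$.
\item[(G3)] The mean logarithm of $\Gam(u)$ is $\psi(u)$, and that of $\Bet(u,v)$ is $\psi(u)-\psi(u+v)$.
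\end{itemize}

\subsection{Channels}\label{sec:channels}

\begin{defi}[Gamma deletion channel]
The input is $\vecx\in[q]^n$. The output consists of $M$ frames $A_1,\ldots,A_M$, each a real array indexed by $[n]\times[q]$. Given $\vecx$ and $\sigma^*$, all entries are independent. The entry $A_j(i,b)$ is $\Gam(a+1)$ if $i=\sigma^*(j)$ and $b=x_i$, and is $\Gam(a)$ otherwise.
\end{defi}

Equivalently, the signal adds an independent exponential amount of energy to one slot of the frame.

For the deletion/substitution channel, we use the alphabet $\{\pm1\}$. Given $\vecx$ and $\sigma^*$, the outputs $Y_1,\ldots,Y_M$ are independent, and $Y_j=y$ with probability $(1+r\,x_{\sigma^*(j)}\,y)/2$.

\subsection{Trellis}
As in~\cite{DM,TPFV}, vertex $(i,j)$ of the trellis means that $j$ of the first $i$ inputs have survived. The edge $(i-1,j)\to(i,j)$ has weight $1$, and the edge $(i-1,j-1)\to(i,j)$ has weight $w_{ij}$. We call $i$ a \emph{row} and $j$ a \emph{column}. Paths from $(0,0)$ to $(n,m)$ correspond to elements of $\Sigma_{n,m}$. The path sum and its normalization are
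\[
Z(w)=\sum_{\sigma\in\Sigma_{n,m}}\prod_{j=1}^m w_{\sigma(j),j},
\qquad
\Lambda(w)=\frac{Z(w)}{\binom nm}.
\]
A path uses each column exactly once and each row at most once.

\begin{defi}[Planted gamma trellis]\label{defi:planted}
Given $\sigma^*$, let $G_{ij}$, for $i\in[n]$ and $j\in[M]$, be independent. Let $G_{ij}$ be $\Gam(a+1)$ if $i=\sigma^*(j)$ and $\Gam(a)$ otherwise. Put
\[
Z_n=Z(G),\qquad F_n(a)=\E\log\Lambda(G/a).
\]
\end{defi}

Consider the \emph{reference law}, under which $M$ is binomial and all $G_{ij}$ are i.i.d.\ $\Gam(a)$. By (G2), the planted law of $(M,G)$ has density $\Lambda=\Lambda(G/a)$ with respect to it. Writing $\E_0$ for the reference expectation, we have
\begin{equation}\label{eq:Fref}
F_n(a)=\E_0[\Lambda\log\Lambda].
\end{equation}

\section{A stationary forward recursion}\label{sec:stationary}

The forward recursion normally starts from a known position. We instead start it from a random profile, chosen so that its shape around the true position has the same law at all times. Define
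\begin{equation}\label{eq:theta}
\theta=\frac{a\delta}{p},\qquad \kappa=\psi(\theta+a+1)-\delta\,\psi(\theta+1).
\end{equation}
Note that $\delta=\theta/(\theta+a)$ and $p=a/(\theta+a)$. Substituting into \eqref{eq:D} gives
\begin{equation}\label{eq:kappaD}
D_\delta(a)=\kappa-h(\delta)-p\log a .
\end{equation}

\subsection{The invariant law}
Extend $G_{ij}$ to all $j\in\mathbb{Z}$ by adding independent $\Gam(a)$ variables. Let $\nu$ be the law of an independent sequence $(R_k)_{k\in\mathbb{Z}}$ with
\[
R_k\sim\Gam(\theta+1)\ \ (k\leq0),\qquad R_k\sim\Gam(\theta)\ \ (k>0).
\]
Draw $(R_{0,j})_j$ from $\nu$, independently of everything else. Define $V_0$ by $V_0(0)=1$ and $V_0(j)/V_0(j-1)=R_{0,j}$. For $i\geq1$, let
\begin{align}
V_i(j)&=V_{i-1}(j)+G_{ij}V_{i-1}(j-1), \label{eq:rec}\\
R_{i,j}&=V_i(j)/V_i(j-1). \nonumber
\end{align}

\begin{lemm}\label{lemm:inv}
For each $0\leq i\leq n$, the sequence $(R_{i,S_i+k})_{k\in\mathbb{Z}}$ has law $\nu$, and $\E\log V_i(S_i)=i\kappa$.
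\end{lemm}

\begin{IEEEproof}
The case $i=0$ holds by construction. Assume the claim for $i-1$, and put
\[
T_j=R_{i-1,j}+G_{ij},\qquad B_j=R_{i-1,j}/T_j .
\]
By \eqref{eq:rec},
\begin{equation}\label{eq:two}
V_i(j)=T_jV_{i-1}(j-1)=V_{i-1}(j)/B_j ,
\end{equation}
and therefore $R_{i,j}=T_jB_{j-1}$.

Index the columns relative to $s=S_i$, and condition on $K_i$, which is independent of the first $i-1$ steps. By the induction hypothesis and (G1), all the variables $T_{s+k}$ and $B_{s+k}$ are independent, with the following laws:
\[
\begin{array}{l|ll}
 & T_{s+k} & B_{s+k}\\ \hline
k<0 & \Gam(\theta+a+1) & \Bet(\theta+1,a)\\
k=0,\ K_i=0 & \Gam(\theta+a+1) & \Bet(\theta+1,a)\\
k=0,\ K_i=1 & \Gam(\theta+a+1) & \Bet(\theta,a+1)\\
k>0 & \Gam(\theta+a) & \Bet(\theta,a)
\end{array}
\]
Indeed, if $K_i=0$, then $R_{i-1,s}\sim\Gam(\theta+1)$ and $G_{is}\sim\Gam(a)$. If $K_i=1$, then $s=S_{i-1}+1$, so $R_{i-1,s}\sim\Gam(\theta)$ and $G_{is}\sim\Gam(a+1)$.

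Only the law of $B_s$ depends on $K_i$. Thus, the variables remain independent after averaging over $K_i$. The averaged law of $B_s$ has density
\[
\delta\,\frac{\theta+a}{\theta}\,x+p\,\frac{\theta+a}{a}\,(1-x)=1
\]
with respect to $\Bet(\theta,a)$.

It follows that $T_{s+k}B_{s+k-1}$ is a product of independent $\Gam(\theta+a+1)$ and $\Bet(\theta+1,a)$ variables for $k\leq0$. For $k>0$, the factors are $\Gam(\theta+a)$ and $\Bet(\theta,a)$. These products use disjoint pairs of variables, so (G1) shows that their joint law is $\nu$.

Finally, by \eqref{eq:two}, the ratio $V_i(S_i)/V_{i-1}(S_{i-1})$ is $1/B_s$ if $K_i=0$ and $T_s$ if $K_i=1$. By (G3), its mean logarithm is
\[
\delta\big[\psi(\theta+a+1)-\psi(\theta+1)\big]+p\,\psi(\theta+a+1)=\kappa .
\]
\end{IEEEproof}

\subsection{Removing the initial profile}
The profile $V_0$ can be read as a noisy observation of the starting position. Bayes' rule then tells us exactly how $V_n(S_n)$ differs from $Z_n$.

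\begin{lemm}\label{lemm:bayes}
The variable $\log Z_n$ is integrable, and
\[
n\kappa-H(M)\leq\E\log Z_n\leq n\kappa .
\]
\end{lemm}

\begin{IEEEproof}
Subtract $M$ from every column index, so that the true path runs from $(0,-M)$ to $(n,0)$. In the new indices, $V_0(-M)=1$. Let $\calD$ be the collection of all $R_{0,j}$ and $G_{ij}$ with $-n<j\leq0$.

We compute densities with respect to the law under which these $R_{0,j}$ are $\Gam(\theta)$ and these $G_{ij}$ are $\Gam(a)$, all independent. By (G2), the joint density of $M=m$, $\sigma^*=\sigma$, and $\calD$ is
\[
\delta^{n-m}p^m\prod_{j=-n+1}^{-m}\frac{R_{0,j}}{\theta}\ \prod_{k=1}^m\frac{G_{\sigma(k),k-m}}{a}.
\]
Since $p/(a\delta)=1/\theta$, this equals
\[
\Big(\frac\delta\theta\Big)^{n}\frac{V_0(-m)}{V_0(-n)}\prod_{k=1}^mG_{\sigma(k),k-m}.
\]
Let $Z^{(m)}$ be the sum of the last product over $\sigma\in\Sigma_{n,m}$. Iterating \eqref{eq:rec} gives $V_n(0)=\sum_{m=0}^nV_0(-m)Z^{(m)}$. Hence
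\[
\Pr(M=m\mid\calD)=\frac{V_0(-m)Z^{(m)}}{V_n(0)} .
\]
At the true value $m=M$, the numerator is $Z_n$. The denominator is the variable called $V_n(S_n)$ before reindexing. Taking logarithms and using Lemma~\ref{lemm:inv}, we obtain
\[
\E\log Z_n=n\kappa-H(M\mid\calD).
\]
The claim follows from $0\leq H(M\mid\calD)\leq H(M)$.
\end{IEEEproof}

\section{Information rates}\label{sec:rates}

We can now state the solution of the planted model.

\begin{theo}\label{theo:free}
For all $a>0$ and $n\geq1$,
\begin{equation}\label{eq:Fbounds}
nD_\delta(a)\leq F_n(a)\leq nD_\delta(a)+H(M).
\end{equation}
Moreover, under the planted law, $n^{-1}\log\Lambda(G/a)$ converges to $D_\delta(a)$ in $L^1$.
\end{theo}

\begin{IEEEproof}
We have
\begin{equation}\label{eq:LZ}
\log\Lambda(G/a)=\log Z_n-\log\binom nM-M\log a .
\end{equation}
Also, $\E\log\binom nM=H(K_1,\ldots,K_n\mid M)=nh(\delta)-H(M)$. Thus, \eqref{eq:Fbounds} follows from \eqref{eq:kappaD} and Lemma~\ref{lemm:bayes}.

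For the convergence, fix $L$ and keep only those paths that pass through $(kL,S_{kL})$ for all $k\leq n/L$. This shows that $\log Z_n$ is at least a sum of $\lfloor n/L\rfloor$ independent copies of $\log Z_L$, plus a copy of $\log Z_{L'}$ for some $0\leq L'<L$. By the law of large numbers and Lemma~\ref{lemm:bayes},
\[
\limsup_{n\to\infty}\ \E\Big(\kappa-\frac{\log Z_n}{n}\Big)^{+}\leq\frac{\log(L+1)}{L}.
\]
As $L$ is arbitrary, the left side is zero. Since the mean of $n^{-1}\log Z_n$ tends to $\kappa$, we conclude that $n^{-1}\log Z_n\to\kappa$ in $L^1$. Finally, $n^{-1}\big(\log\binom nM+M\log a\big)$ is bounded and converges in probability to $h(\delta)+p\log a$. Now apply \eqref{eq:LZ} and \eqref{eq:kappaD}.
\end{IEEEproof}

\subsection{Capacity}
Both terms of the information density turn out to be planted gamma trellises, because a sum of independent gamma variables is again gamma.

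\begin{IEEEproof}[Proof of Theorem~\ref{theo:cap}]
Take as reference the law under which $M$ is binomial and all entries of all frames are i.i.d.\ $\Gam(a)$. By (G2), the output law $W_{\vecx}$ of input $\vecx$ has density
\[
\Lambda_{\vecx}=\Lambda(w),\qquad w_{ij}=A_j(i,x_i)/a .
\]
Let $\bar W$ be the output law of the uniform input. Each path uses a row at most once, so averaging over $\vecx$ averages each weight separately. Thus, $\bar W$ has density
\[
\bar\Lambda=\Lambda(\bar w),\qquad \bar w_{ij}=\frac1{qa}\sum_{b=1}^qA_j(i,b).
\]

Now let any $\vecx$ be transmitted. The array $A_j(i,x_i)$ is a planted gamma trellis with parameter $a$. The array $\sum_bA_j(i,b)$ is a planted gamma trellis with parameter $qa$. Therefore, the information density $\imath=\log\Lambda_{\vecx}-\log\bar\Lambda$ has mean
\[
D_{\mathrm{KL}}(W_{\vecx}\|\bar W)=F_n(a)-F_n(qa),
\]
which does not depend on $\vecx$. This quantity bounds the mutual information of every input and equals that of the uniform input. By \eqref{eq:Fbounds}, it is within $H(M)\leq\log(n+1)$ of $nC$.

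By Theorem~\ref{theo:free}, $\imath/n\to C$ in probability, uniformly in $\vecx$. We finish with the standard threshold bounds~\cite{PPV}. For every real $\gamma$, some code with $N$ words has average error probability at most
\[
\max_{\vecx}W_{\vecx}(\imath\leq\gamma)+Ne^{-\gamma},
\]
and every code with $N$ words has average success probability at most
\[
\max_{\vecx}W_{\vecx}(\imath>\gamma)+e^{\gamma}/N .
\]
Taking $\gamma=n(C-\epsilon)$ in the first bound gives achievability. Taking $\gamma=n(C+\epsilon)$ in the second gives the strong converse.
\end{IEEEproof}

The alignment in this channel is never resolved. Given the input and output, the posterior probability of $\sigma^*$ is $\prod_jG_{\sigma^*(j),j}/Z_n$, where $G_{ij}=A_j(i,x_i)$. By Lemma~\ref{lemm:bayes}, the conditional entropy rate of the deletion pattern is $\kappa-p\,\psi(a+1)$. This is positive because $\psi$ is strictly increasing.

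\subsection{Large alphabets}
The function $D_\delta$ also arises when all symbols share one band. Consider the deletion channel on $[Q]$ followed by a memoryless channel. The latter maps $x$ to $Q$ independent variables, of which the $x$th is $\Gam(a+1)$ and the rest are $\Gam(a)$. Let $\calI_Q$ be the information rate of the uniform input.

\begin{coro}
For all $\delta\in(0,1)$ and $a>0$, we have $\lim_{Q\to\infty}\calI_Q=D_\delta(a)$.
\end{coro}

\begin{IEEEproof}
Let $I_L$ be the mutual information at blocklength $L$. For $k$ consecutive blocks, revealing their output lengths raises the mutual information to $kI_L$, and does so by at most $k\log(L+1)$. Hence
\begin{equation}\label{eq:sandwich}
I_L-\log(L+1)\leq L\,\calI_Q\leq I_L .
\end{equation}
With all output entries $\Gam(a)$ as the reference law $W_0$, the divergence of the average output law from $W_0$ is $pL\,g(Qa)$. Thus,
\[
I_L=\E\,D_{\mathrm{KL}}(W_{\vecX}\|W_0)-pL\,g(Qa).
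\]
By convexity, $D_{\mathrm{KL}}(W_{\vecx}\|W_0)$ lies in $[0,pL\,g(a)]$. It equals $F_L(a)$ whenever the letters of $\vecx$ are distinct. Therefore, $I_L\to F_L(a)$ as $Q\to\infty$. Let $L\to\infty$ in \eqref{eq:sandwich} and apply \eqref{eq:Fbounds}.
\end{IEEEproof}

\section{Universality}\label{sec:univ}

\subsection{Overview}
Under the reference law of this section, $M$ is binomial and $X_i$, $Y_j$, and $\xi_{ij}$ are independent uniform signs. A column of the trellis may be of one of three types:
\[
\begin{array}{ll}
\text{rank-one:} & w_{ij}=1+rX_iY_j,\\
\text{sign:} & w_{ij}=1+\rho\,\xi_{ij},\\
\text{gamma:} & w_{ij}=G_{ij}/a,\quad G_{ij}\sim\Gam(a)\text{ i.i.d.}
\end{array}
\]
Here $0<r,\rho<1$ and $a\geq1$. For any assignment of types, we consider $\E_0[\Lambda\log\Lambda]$. If all columns are of gamma type, this is $F_n(a)$, by \eqref{eq:Fref}. If all are of sign type, we denote it by $F_n^{\mathrm{s}}(\rho)$.

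If all columns are of rank-one type, it is $I(\vecX;\vecY)$ for the deletion/substitution channel with uniform input. Indeed, $\Lambda$ is then the density of the joint input--output law with respect to the product of its marginals. This mutual information is subadditive in $n$, so the rate $\calI(\delta,r)$ exists.

We will pass from gamma columns to sign columns, and from sign columns to rank-one columns. The second passage is the delicate one, since rank-one columns share the variables $X_i$.

\subsection{Changing one column}
Condition on $M=m$ and fix $j\in[m]$. Leaving out column $j$, define
\[
\Lambda_i=\binom nm^{-1}\sum_{\sigma:\,\sigma(j)=i}\ \prod_{k\neq j}w_{\sigma(k),k},\qquad
\Lambda^\circ=\sum_i\Lambda_i .
\]
Put $\pi_i=\Lambda_i/\Lambda^\circ$ and
\[
b=\sum_i\pi_i^2,\qquad \mu=\sum_i\pi_iX_i,\qquad U=\sum_i\pi_iw_{ij}.
\]
Then $\Lambda=\Lambda^\circ U$. Given $\vecX$ and the other columns, $U$ has mean one. Writing $e$ for the conditional mean of $U\log U$, we get
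\begin{equation}\label{eq:cavity}
\E_0[\Lambda\log\Lambda]=\E_0[\Lambda^\circ\log\Lambda^\circ]+\E_0[\Lambda^\circ e].
\end{equation}
Only $e$ depends on the type of column $j$.

\begin{lemm}\label{lemm:column}
For the rank-one, sign, and gamma types, respectively,
\begin{align*}
\frac{r^2\mu^2}{2}\leq{}&e\leq(1+r^2)\frac{r^2\mu^2}{2},\\
\frac{\rho^2b}{2}\leq{}&e\leq(1+\rho^2)\frac{\rho^2b}{2},\\
\Big(1-\frac1a\Big)\frac{b}{2a}\leq{}&e\leq\Big(1+\frac6a\Big)\frac{b}{2a}.
\end{align*}
\end{lemm}

\begin{IEEEproof}
Let $v=U-1>-1$. By Taylor's formula,
\[
U\log U-v-\frac{v^2}2+\frac{v^3}6=\frac{v^4}{3}\int_0^1\frac{(1-u)^3}{(1+uv)^3}\,du,
\]
and the right side lies in $[0,v^4/3]$.

For the first two types, $v$ is conditionally symmetric. Its variance is $r^2\mu^2$ or $\rho^2b$, and $|v|$ is at most $r$ or $\rho$, respectively. This gives the first two lines.

For the gamma type, the conditional moments of $v$ of orders two, three, and four are
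\[
\frac ba,\qquad \frac{2}{a^2}\sum_i\pi_i^3,\qquad \frac{3b^2}{a^2}+\frac6{a^3}\sum_i\pi_i^4 .
\]
The last two are at most $2b/a^2$ and $9b/a^2$, which gives the third line.
\end{IEEEproof}

\subsection{The rank-one cross terms}
To compare the first two lines of Lemma~\ref{lemm:column}, we must show that $\mu^2$ is close to $b$ on average.

Fix $t\in[0,1]$. Let each column independently be of rank-one type with probability $t$, and of sign type otherwise. The expectation $\E_0$ now includes this choice. Marking the omitted column by a subscript, define
\[
\calB=\E_0\sum_{j=1}^M\Lambda^\circ_jb_j,\qquad
\calT=\E_0\sum_{j=1}^M\Lambda^\circ_j(\mu_j^2-b_j).
\]

We need a measure of how much the path can move within a window. For $\ell\geq1$, let $S_\ell$ and $S_{2\ell+1}$ be partial sums of i.i.d.\ survival indicators, as before, and put
\[
\varepsilon_\ell(\delta)=\Big(\E\max_k\Pr(S_\ell=k\mid S_{2\ell+1})\Big)^{1/2}\leq1 .
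\]
Every value of the pair $(S_\ell,S_{2\ell+1})$ has probability $O(1/(\ell p\delta))$, by the usual bound on binomial probabilities. Sum this bound over the values of $S_{2\ell+1}$ within $\ell^{3/4}$ of its mean, and apply Chebyshev's inequality to the rest. This gives
\begin{equation}\label{eq:eps}
\varepsilon_\ell(\delta)^2=O\big(\ell^{-1/4}/(p\delta)\big).
\end{equation}

\begin{lemm}\label{lemm:cross}
There is an absolute constant $c$ such that, whenever $r\leq1/(8\ell)$ and $\rho\leq2r$,
\[
|\calT|\leq c\,r^2\big(\ell\,\calB+n\,\varepsilon_\ell(\delta)+n\ell r+\ell\big).
\]
\end{lemm}

\begin{IEEEproof}
All implied constants are absolute. We condition on $M=m$ and average over $m$ at the end. For a fixed column $j$,
\[
\Lambda^\circ(\mu^2-b)=\sum_{i\neq i'}X_iX_{i'}\frac{\Lambda_i\Lambda_{i'}}{\Lambda^\circ}.
\]
Fix $i\neq i'$ such that $\Lambda_i\Lambda_{i'}>0$.

\emph{Step 1: Averaging over $X_i$ and $X_{i'}$.}
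Let $y_i(\sigma)=Y_k$ if $\sigma(k)=i$ for a rank-one column $k\neq j$, and let $y_i(\sigma)=0$ otherwise. Use a star for quantities computed with $X_i=X_{i'}=0$ and with column $j$ omitted. In particular, $\langle\cdot\rangle_*$ is the average over paths, weighted by their starred weights. Define
\begin{align*}
\alpha&=\langle y_i\rangle_*, & \beta&=\langle y_i\mid\sigma(j)=i'\rangle_*,\\
\alpha'&=\langle y_{i'}\rangle_*, & \beta'&=\langle y_{i'}\mid\sigma(j)=i\rangle_*,
\end{align*}
and $\gamma=\langle y_iy_{i'}\rangle_*$. All five lie in $[-1,1]$ and do not depend on $X_i$ or $X_{i'}$. We have
\begin{align*}
\Lambda^\circ&=\Lambda^*(1+r\alpha X_i+r\alpha'X_{i'}+r^2\gamma X_iX_{i'}),\\
\Lambda_i&=\Lambda_i^*(1+r\beta'X_{i'}),\\
\Lambda_{i'}&=\Lambda_{i'}^*(1+r\beta X_i).
\end{align*}
Expand to second order in $r$. The average of $X_iX_{i'}\Lambda_i\Lambda_{i'}/\Lambda^\circ$ over the two signs is
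\[
r^2\frac{\Lambda_i^*\Lambda_{i'}^*}{\Lambda^*}\Big[(\beta-\alpha)(\beta'-\alpha')+\alpha\alpha'-\gamma+O(r)\Big].
\]
Its absolute value is at most
\begin{equation}\label{eq:pair}
O(r^2)\,\frac{\Lambda_i^*\Lambda_{i'}^*}{\Lambda^*}\big(|\alpha|+|\beta|+|\gamma|+r\big).
\end{equation}

Restoring $X_i$, $X_{i'}$, or column $j$ changes the weight of each path by a factor between two positive absolute constants. In particular, \eqref{eq:pair} is $O(r^2)\Lambda^\circ\pi_i\pi_{i'}$. Since
\[
\sum_{0<|i-i'|\leq\ell}\pi_i\pi_{i'}\leq2\ell b,
\]
the pairs with $|i-i'|\leq\ell$ contribute $O(r^2\ell\calB)$ to $\calT$.

\emph{Step 2: Distant pairs.}
Suppose that $|i-i'|>\ell$ and $\ell<i\leq n-\ell$. Condition on the survival pattern of $\sigma$ outside the window $\{i-\ell,\ldots,i+\ell\}$. As $m$ is fixed, this determines which columns are matched inside the window. It also determines $y_{i'}(\sigma)$ and the event $\{\sigma(j)=i'\}$.

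Let $\lambda_k$ be the conditional probability that $\sigma(k)=i$ when $\sigma$ is uniform on $\Sigma_{n,m}$. Define
\[
\Xi_i(\sigma)=\Big|\sum_{k\text{ rank-one}}\lambda_kY_k\Big|+\max_k\lambda_k .
\]
This depends on $\sigma$ only through its pattern outside the window. It does not depend on $j$ or on $\vecX$.

At most $2\ell+1$ weights vary with the pattern inside the window, and each lies in $[1-2r,1+2r]$. Hence the conditional starred law has density $1+O(\ell r)$ with respect to the conditional uniform law. The conditional starred mean of $y_i$ is therefore at most $\Xi_i+O(\ell r)$ in absolute value. Here the term $\max_k\lambda_k$ accounts for the omission of column $j$. It follows that
\begin{equation}\label{eq:abg}
\begin{aligned}
|\alpha|,\ |\gamma|&\leq\langle\Xi_i\rangle_*+O(\ell r),\\
|\beta|&\leq\langle\Xi_i\mid\sigma(j)=i'\rangle_*+O(\ell r).
\end{aligned}
\end{equation}
For the at most $2\ell$ rows $i$ near the two ends, put $\Xi_i=1$, so that \eqref{eq:abg} holds trivially.

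\emph{Step 3: Summation.}
Let $\langle\cdot\rangle$ be the weighted average over paths with all columns present, and let $P_{ij}=\langle\mathbf{1}\{\sigma(j)=i\}\rangle$. By \eqref{eq:abg} and the comparison of weights in Step~1, the quantity \eqref{eq:pair} for a distant pair is at most
\[
O(r^2)\,\Lambda P_{ij}\Big(P_{i'j}\langle\Xi_i\rangle+\big\langle\Xi_i\mathbf{1}\{\sigma(j)=i'\}\big\rangle+\ell r P_{i'j}\Big).
\]
Sum over $i'$, and then over $j$, using $\sum_{i'}P_{i'j}=1$ and $\sum_jP_{ij}\leq1$. Since $\E_0\Lambda=1$, the distant pairs contribute at most
\begin{equation}\label{eq:far}
O(r^2)\Big(\sum_{i=1}^n\E_0\big[\Lambda\langle\Xi_i\rangle\big]+n\ell r\Big).
\end{equation}

Given $\vecY$ and the types, the weight of any fixed path has mean one, because its rows are distinct. Thus, after averaging over $m$, we have $\E_0[\Lambda\langle\Xi_i\rangle]=\E\,\Xi_i(\sigma^*)$. Here $\sigma^*$ is an i.i.d.\ survival pattern, independent of the uniform signs $Y_k$ and of the types. Given $\sigma^*$,
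\[
\E\Big|\sum_{k\text{ rank-one}}\lambda_kY_k\Big|\leq\Big(\sum_k\lambda_k^2\Big)^{1/2}\leq\big(\max_k\lambda_k\big)^{1/2}.
\]
The event $\{\sigma(k)=i\}$ fixes the number of survivors in the first $\ell$ rows of the window. Hence $\E\max_k\lambda_k\leq\varepsilon_\ell(\delta)^2$, and $\E\,\Xi_i\leq2\varepsilon_\ell(\delta)$ for rows away from the ends. Substituting into \eqref{eq:far} completes the proof.
\end{IEEEproof}

\subsection{Proof of the universality theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{theo:univ}]
Fix $\eta\in(0,1/4)$ and $\ell\geq1$, and put
\[
\rho_\pm=(1\pm\eta)r,\qquad a_\pm=(1\pm2\eta)^{-2}r^{-2}.
\]
Below, $r$ is smaller than a threshold that depends only on $\eta$ and $\ell$.

First, replace gamma columns by sign columns, one at a time. For small $r$,
\[
\frac{1+6/a_-}{a_-}\leq\rho_-^2,\qquad (1+\rho_+^2)\rho_+^2\leq\frac{1-1/a_+}{a_+}.
\]
By \eqref{eq:cavity} and Lemma~\ref{lemm:column}, every replacement moves in the same direction. Thus,
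\begin{equation}\label{eq:first}
F_n(a_-)\leq F_n^{\mathrm{s}}(\rho_-),\qquad F_n^{\mathrm{s}}(\rho_+)\leq F_n(a_+).
\end{equation}

Next, let $\Phi(t)=\E_0[\Lambda\log\Lambda]$ in the mixed model of Lemma~\ref{lemm:cross}. Then $\Phi(0)=F_n^{\mathrm{s}}(\rho)$ and $\Phi(1)=I(\vecX;\vecY)$. The derivative $\Phi'(t)$ is the sum, over columns, of the effect of changing that column from sign type to rank-one type. By \eqref{eq:cavity} and Lemma~\ref{lemm:column},
\begin{align*}
2\Phi'(t)&\geq r^2(\calB+\calT)-(1+\rho^2)\rho^2\calB,\\
2\Phi'(t)&\leq(1+r^2)r^2(\calB+\calT)-\rho^2\calB .
\end{align*}
Apply Lemma~\ref{lemm:cross}, with $\rho=\rho_-$ in the first line and $\rho=\rho_+$ in the second. For small $r$, the total coefficient of $\calB$ is nonnegative in the first line and nonpositive in the second. As $\calB\geq0$, these terms may be dropped.

Now integrate over $t$, use \eqref{eq:first}, divide by $n$, and let $n\to\infty$. By Theorem~\ref{theo:free},
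\[
D_\delta(a_-)-\Delta\leq\calI(\delta,r)\leq D_\delta(a_+)+\Delta,
\]
where $\Delta=c\,r^4(\varepsilon_\ell(\delta)+\ell r)$. Put $a=r^{-2}$. Lemma~\ref{lemm:D} in the appendix states that $a^2D_\delta(a)$ is positive and nondecreasing in $a$. Therefore,
\begin{equation}\label{eq:ratio}
(1-2\eta)^4-\Delta'\leq\frac{\calI(\delta,r)}{D_\delta(a)}\leq(1+2\eta)^4+\Delta',
\end{equation}
where
\[
\Delta'=\frac{c\,(\varepsilon_\ell(\delta)+\ell r)}{a^2D_\delta(a)} .
\]

By compactness, it suffices to consider sequences along which $r\to0$ and $\delta\to\delta_\infty\in[0,\delta_0]$.

Suppose first that $\delta_\infty=0$. For every fixed $a_0$, Lemma~\ref{lemm:D} gives $\liminf a^2D_\delta(a)\geq a_0^2g(a_0)$. The right side is unbounded in $a_0$, so $\Delta'\to0$.

Suppose instead that $\delta_\infty>0$. Then $\liminf a^2D_\delta(a)\geq D_{\delta_\infty}(1)>0$. By \eqref{eq:eps}, $\limsup\Delta'$ is arbitrarily small when $\ell$ is large.

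In both cases, letting $\eta\to0$ in \eqref{eq:ratio} shows that the ratio tends to one.
\end{IEEEproof}

\appendix[Properties of the Rate Function]

\begin{lemm}\label{lemm:D}
For $\delta\in(0,1)$, the function $a\mapsto a^2D_\delta(a)$ is positive and nondecreasing. For fixed $a$, the function $D_\delta(a)$ is continuous in $\delta$ and tends to $g(a)$ as $\delta\to0$.
\end{lemm}

\begin{IEEEproof}
The second claim follows from \eqref{eq:D}, since $g(z)=O(\log(1/z))$ as $z\to0$. For the first, Gauss's integral for $\psi$ gives
\[
g(z)=\int_0^\infty e^{-zu}k(u)\,du,\qquad k(u)=\frac1u-\frac1{e^u-1}.
\]
We have $k(u)=\frac12-\frac12L(u/2)$, where $L(x)=\coth x-1/x$. On $(0,\infty)$, the function $L$ is strictly increasing, since $\sinh x>x$. It is concave, by the classical inequality $(\sinh x/x)^3>\cosh x$. Thus, $-k'$ is positive and nonincreasing.

A change of variables gives
\begin{align*}
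D_\delta(a)&=\int_0^\infty e^{-au/p}f(u)\,du,\\
f(u)&=k(u)-k(u/\delta)=\int_u^{u/\delta}\big(-k'(v)\big)\,dv .
\end{align*}
Hence $f>0$, and $f(\lambda u)\leq\lambda f(u)$ for $\lambda\geq1$. It follows that
\[
D_\delta(a/\lambda)=\lambda\int_0^\infty e^{-au/p}f(\lambda u)\,du\leq\lambda^2D_\delta(a),
\]
which is the required monotonicity.
\end{IEEEproof}

\end{document}
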